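# Vanishing Surface Tension and Crossover Lengths of the Two-Dimensional Ising Spin Glass with Long-Range Correlated Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Ising spin glass with Gaussian bonds of covariance $(1+r^2)^{-a/2}$. Simulations have suggested that it becomes a ferro/antiferromagnet only as $a\to0$, with a length scale $\exp(b/a^2)$. We prove that at every temperature, including zero, the mean absolute domain wall free energy of an $L\times L$ sample is at most $CL\exp(-c\min\{a\ln^2L,\ln L\})$. For $\ln L\le 1/a$ we prove a lower bound of the same form. Hence the surface tension vanishes for every $a>0$, and the stiffness exponent stays bounded away from 1 as $a\to0$. Linear growth of the domain wall energy ends at a length $\exp[\Theta(a^{-1/2})]$, and nearly linear growth ends at $\exp[\Theta(1/a)]$. A spin-glass phase with a smaller positive stiffness exponent is not excluded by these bounds.

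## I. Introduction

Low-temperature order in an Ising magnet is commonly judged by the cost $\Delta F$ of a domain wall (DW) across a sample of size $L$. Its disorder average defines the stiffness exponent through $\langle|\Delta F|\rangle\sim L^\theta$. A two-dimensional ferromagnet or antiferromagnet has $\theta=1$ and a positive surface tension. For the Edwards-Anderson model with independent Gaussian bonds, simulations give $\theta\approx-0.28$ [1], and $\theta\le1/2$ is a theorem [2–4].

Münster, Norrenbrock, Hartmann and Young [5] introduced correlations $(1+r^2)^{-a/2}$ between the bonds. For $a=0$ all bonds are equal, so each sample is a ferromagnet or an antiferromagnet. Their exact ground states for $L\le724$ show that for small $a$ the DW energy first grows with $L$ and then falls. They fitted the position of the peak to $L^*\propto\exp[b(a-a_{\rm crit})^{-c_L}]$ and obtained $a_{\rm crit}=0.13(10)$ and $0.10(17)$ for the signed and the absolute DW energy. The data were compatible with $a_{\rm crit}=0$ and $c_L=2$.

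To our knowledge, no bound better than the trivial $\theta\le1$ has been proved for this model. The proofs of $\theta\le1/2$ reverse the bonds along a seam, which is not a symmetry of correlated disorder. The correlated ensembles reviewed in Ref. [6] are gauge transforms of independent bonds and do not include the present one. The remaining symmetry $J\to-J$ is not sufficient by itself, since the Mattis model has it and has $\theta=1$.

Here we prove that the surface tension vanishes for all $a>0$, and we determine the crossover as $a\to0$ up to constants in the exponent. The method adapts several known ideas. We move frustration defects, which are the disorder variables of Kadanoff and Ceva [7], and compare systems by a path-switching inequality of Simon-Lieb type [8]. Stiffness is excluded by a parity argument on an odd cylinder, in the spirit of the Lieb-Schultz-Mattis theorem [9] and of statistical topological insulators [10]. Regions with strong bonds are handled by detours like those of Ding and Goswami in Liouville first-passage percolation [11].

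Section II sets up the model and the tools. Section III states and proves the results, and Sec. IV discusses them.

## II. Model and Methods

### A. The Correlated Bonds

We take $L\times L$ spins, $L\ge3$, with Hamiltonian $H=-\sum J_{mn}s_ms_n$. The top and bottom boundaries are free. The horizontal direction is periodic or antiperiodic, and $\Delta F=F^{\rm ap}-F^{\rm p}$. At $T=0$ this is the DW energy $\Delta E$ of Ref. [5].

Each bond is the value, at its midpoint, of a centered Gaussian field $J$ on $\mathbb R^2$ with covariance

$$\Sigma(r)=(1+r^2)^{-a/2}=\int_0^\infty e^{-tr^2}\nu(dt),\qquad \nu(dt)=\frac{t^{a/2-1}e^{-t}}{\Gamma(a/2)}\,dt. \tag{1}$$

The bonds closing the cylinder lie half a lattice spacing to the right of the last column.

Throughout, $T\ge0$ and $A>0$ are fixed and $0<a\le A$. The positive constants $c,C$ depend only on $A$ and $T$ and may change from line to line. We write $\asymp$ for equality up to such constants, $\langle\cdot\rangle$ for the disorder average, and ${\rm av}$ for a uniform average over a curve or a finite set.

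For real $1\le\ell<L\le\infty$, let $J_\ell$ and $J_{\ell,L}$ be independent centered Gaussian fields. Their covariances $\Sigma_\ell$ and $\Sigma_{\ell,L}$ are the parts $t>\ell^{-2}$ and $L^{-2}<t\le\ell^{-2}$ of Eq. (1). Then $J_L=J_\ell+J_{\ell,L}$ in law, and $J_\infty=J$. The amplitude of the modes of wavelength $\ell$ is

$$\kappa_\ell=\sqrt a\,\ell^{-a/2}.$$

Since $\nu(dt)\asymp a\,t^{a/2-1}dt$ for bounded $t$,

$$\sigma^2:=\frac{\langle J_{\ell,L}(x)^2\rangle}{\kappa_\ell^2}\asymp\frac{1-(\ell/L)^a}{a}\le\min\{\ln(L/\ell),1/a\}. \tag{2}$$

Derivatives of $J_{\ell,L}$ of a fixed order $j\ge1$ have variance at most $C\kappa_\ell^2\ell^{-2j}$. The Sobolev inequality and Gaussian concentration therefore give, on any disk of radius $3\ell$,

$$\xi:=\ell\kappa_\ell^{-1}\sup|\nabla J_{\ell,L}|\quad\text{satisfies}\quad\langle e^{10\xi}\rangle\le C. \tag{3}$$

Let $J_\ell^{(n)}$ be the centered Gaussian field on the infinite cylinder of integer circumference $n$ whose covariance is the periodization of $\Sigma_\ell$.

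**Lemma 1.**

(a) Suppose $|g|+\ell|\nabla g|\le B\kappa_\ell$ on a disk of radius $3\ell$. If the event $E$ depends only on bonds in the concentric disk of radius $2\ell$, then $P(J_\ell\in E)\le e^{CB^2}P(J_\ell+g\in E)^{1/2}$.

(b) Take two disks of radius $2\ell$ with centers $j\ell$ apart. Square-integrable functions of the bonds $J_\ell$ in the two disks have correlation coefficient at most $Ce^{-cj^2}$.

(c) Let $K\ell\le n\le2K\ell$ and $K\ge20$. On the bonds in a disk of radius $\ell$, the laws of $J_\ell^{(n)}$ and $J_\ell$ differ by at most $Ce^{-cK^2}$ in total variation. The same bound holds for the correlation coefficient between functions of $J^{(n)}_\ell$ on two rings of height at most $\ell$ and distance at least $n$.

*Proof.* The bond midpoints form a square lattice. By Poisson summation, the lattice Fourier transform of $\Sigma_\ell$ at $k$ in the Brillouin zone is at least

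$$c\int_{\ell^{-2}}^\infty t^{-1}e^{-k^2/4t}\,\nu(dt)\ge\frac{c\,\kappa_\ell^2}{\ell^{-2}+k^2}.$$

The last step keeps only $1\le t/(\ell^{-2}+k^2)\le2$. The same bound holds on the cylinder. Thus the covariance matrix $\Sigma_V$ of a finite set $V$ of bonds satisfies

$$f\cdot\Sigma_V^{-1}f\le C\kappa_\ell^{-2}\sum\big(\ell^{-2}\tilde f^2+|\nabla\tilde f|^2\big)$$

for every finitely supported extension $\tilde f$ of $f$, where $\nabla$ is the lattice gradient. Multiplying $g$ by a cutoff that varies on the scale $\ell$ gives $g\cdot\Sigma_V^{-1}g\le CB^2$. The Cameron-Martin formula and Cauchy-Schwarz give (a).

Next, suppose the $\ell$-neighborhoods of $V$ and $V'$ have area at most $CK\ell^2$. Let a kernel $\mathcal K$ satisfy $\ell^j|\nabla^j\mathcal K|\le\alpha\kappa_\ell^2$ there for $j\le2$. Applying the same inequality in both variables bounds the Hilbert-Schmidt norm:

$$\|\Sigma_V^{-1/2}\mathcal K\,\Sigma_{V'}^{-1/2}\|_{\rm HS}\le CK\alpha.$$

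By Eq. (1), $\ell^j|\nabla^j\Sigma_\ell(r)|\le C\kappa_\ell^2e^{-r^2/2\ell^2}$ for $r\ge\ell$ and $j\le2$.

Parts (b) and (c) now follow from two standard facts. If $\mathcal K$ is the cross-covariance of two jointly Gaussian vectors, the maximal correlation between functions of them is the operator norm of the matrix above [12]. Centered Gaussians with covariances $\Sigma_V$ and $\Sigma_V+\mathcal K$ differ in total variation by at most $3/2$ times its Hilbert-Schmidt norm, with $V'=V$ [13]. In the second case $\mathcal K$ is the sum of the periodic images of $\Sigma_\ell$. ∎

### B. Domain Walls and Defects

We work on the dual lattice. Its vertices are plaquettes, labeled by $\mathbb Z^2$, and each edge $e$ carries the bond $J_e$ that it crosses. A plus sign between sets denotes symmetric difference. For an edge set $\eta$, let $\partial\eta$ be its set of odd-degree vertices and $J(\eta)=\sum_{e\in\eta}J_e$.

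For a finite connected weighted graph $G$ and an even set $S$ of vertices, called *defects*, put

$$F_G(S)=-T\ln\sum_{\partial\eta=S}e^{-2J(\eta)/T}.$$

At $T=0$ this means $\min 2J(\eta)$. Toggling an edge $pq$ shows that

$$|F_G(S+p)-F_G(S+q)|\le2|J_{pq}|\quad\text{for every odd } S. \tag{4}$$

A cylindrical sample has an *end row* of plaquettes just outside each free boundary. We give the edges within the end rows weight zero, so defects move along them freely. Identifying a spin configuration with its set of broken bonds gives

$$\Delta F=F(b+b')-F(\emptyset), \tag{5}$$

where $b$ and $b'$ are any plaquettes in the bottom and top end rows.

Let $I=[x,y]\subset\mathbb R^2$ be a segment of length $\ell\ge1$. A point used as a defect stands for its nearest plaquette. Let $D=D(I)$ be the graph of plaquettes within distance $2\ell$ of the midpoint of $I$. Define

$$\rho(I)=\max_S|F_D(S+x)-F_D(S+y)|,$$

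where $S$ runs over the odd sets of boundary plaquettes of $D$.

**Lemma 2.** Let $G$ contain $D(I)$, with no further edges at its interior plaquettes. If the odd set $S$ avoids that interior, then $|F_G(S+x)-F_G(S+y)|\le\rho(I)$. In particular, $\rho(I)\le\sum_i\rho(I_i)$ for any chain of segments from $x$ to $y$ with $D(I_i)\subset D(I)$.

*Proof.* Fix $\eta$ outside $D$. The remaining sums are the partition functions of $D$ with defects $S_0+x$ and $S_0+y$, for the same boundary set $S_0$. Compare them term by term. ∎

**Lemma 3.** Let $G$ and $G'$ share a weighted subgraph $H$. Let $\partial H$ contain all vertices of $H$ that meet another edge of $G$ or $G'$. Let $S,S'$ be even sets, and let $p\in S+S'$ be a vertex of $H$ outside $\partial H$. Then some vertex $z\ne p$ of $H$, lying in $\partial H$ or in $S+S'$, satisfies

$$F_G(S)+F_{G'}(S')\ge F_G(S+p+z)+F_{G'}(S'+p+z)-T\ln|H|.$$

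Here $|H|$ is the number of vertices.

*Proof.* If $\partial\eta=S$ and $\partial\eta'=S'$, then $p$ has odd degree in $(\eta+\eta')\cap H$. This set therefore contains a path $\gamma$ from $p$ to another of its odd vertices $z$, which is of the stated kind. Choose $\gamma$ as a function of that set alone. The map $(\eta,\eta')\mapsto(\eta+\gamma,\eta'+\gamma)$ is then injective and preserves $J(\eta)+J(\eta')$. Sum over the pairs and bound the sum over $z$ by $|H|$ times its largest term. ∎

**Lemma 4.** On a cylinder of odd circumference, $\Delta F(-J)=-\Delta F(J)$.

*Proof.* Let $E_0$ be the set of edges not lying within an end row. The map $\eta\mapsto\eta+E_0$ gives $F_{-J}(S)=F_J(S+\partial E_0)-2J(E_0)$. The set $\partial E_0$ consists of the two end rows. Each has odd size, so $\partial E_0$ can be replaced by $b+b'$. Now use Eq. (5). ∎

## III. Results

### A. Domain Wall Energy

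**Theorem.** Let $\phi(L)=\min\{a\ln^2L,\ln L\}$. For all $0<a\le A$ and $L\ge3$,

$$\langle|\Delta F|\rangle\le CL\,e^{-c\phi(L)}. \tag{6}$$

If $a\ln L\le1$, then also

$$\langle|\Delta F|\rangle\ge cL\,e^{-C\phi(L)}. \tag{7}$$

Solving these inequalities for $L$ gives the following.

**Corollary.** Fix $T\ge0$ and a sufficiently small $\epsilon>0$.

1. For every $a>0$, $\langle|\Delta F|\rangle/L\to0$. Moreover $\limsup_L\ln\langle|\Delta F|\rangle/\ln L\le1-c$, with one $c>0$ for all $a\le A$.
2. As $a\to0$, the largest $L$ with $\langle|\Delta F|\rangle\ge\epsilon L$ is $\exp[\Theta(a^{-1/2})]$.
3. As $a\to0$, the largest $L$ with $\langle|\Delta F|\rangle\ge L^{1-\epsilon}$ is $\exp[\Theta(1/a)]$.
4. For small $a$, any global maximizer $L^*$ of $\langle|\Delta F|\rangle$ satisfies $L^*\ge e^{c/a}$.

The constants in $\Theta$ may depend on $\epsilon$. For part 4, Eq. (7) makes the maximum at least $e^{c/a}$, while Eq. (6) bounds it by $CL^*$.

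*Proof of Eq. (7).* Fix $x_0$ in the sample and write $J(x)=\Sigma(x-x_0)J(x_0)+J'(x)$, with $J'$ independent of $J(x_0)$. On the sample, $\Sigma\ge L^{-3a/2}\ge e^{-3/2}$ and $\langle J'^2\rangle=1-\Sigma^2\le3a\ln L$. By a union bound over the bonds, $\max|J'|\le C\sqrt a\ln L$ with probability at least $1/2$. Hence all bonds exceed $1+2T$ with probability at least

$$\tfrac12P\big(J(x_0)\ge C+C\sqrt a\ln L\big)\ge c\,e^{-Ca\ln^2L}.$$

On this event $\Delta F\ge2L$. For $T=0$ this is immediate. For $T>0$, each $\eta$ with $\partial\eta=b+b'$ contains a path of $k\ge L$ edges between the end rows. Removing it gives the Peierls bound $e^{-\Delta F/T}\le L\sum_{k\ge L}3^ke^{-2k(1+2T)/T}\le e^{-2L/T}$. ∎

The rest of this section proves Eq. (6).

### B. Cost of Moving a Defect

At scale $\ell$ we regard all longer wavelengths as a background $g\in C^1(\mathbb R^2)$. For a segment $I$ of length $\ell$, define the roughness $R(g,I)=\ell\kappa_\ell^{-1}\sup|\nabla g|$. The supremum is over the disk of radius $3\ell$ about the midpoint of $I$. For $0<\lambda<1$ put $\delta=\lambda^4$ and

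$$W(g,I)=\big(1+\lambda^2R(g,I)^4\big)\,{\rm av}_{u\in I}\cosh\big(\lambda g(u)/\kappa_\ell\big)\ge1.$$

**Proposition 1.** There are $\lambda$ and $M\ge1$, depending only on $A$ and $T$, such that for every segment $I$ of length $\ell\ge1$ and every $g$, the bonds $J_\ell+g$ satisfy

$$\langle\rho(I)^4\rangle\le M\ell^{4-\delta}\,W(g,I). \tag{8}$$

*Proof of Eq. (6) from Proposition 1.* Take $g=J_{\ell,\infty}$. Then $W\le(1+\xi^4)e^{|Z|+\xi}$, where $Z$ is centered Gaussian with variance at most $C/a$. By Eq. (3), $\langle W^{t/2}\rangle\le Ce^{Ct^2/a}$ for $0\le t\le1$. Equation (4) also gives $\langle\rho^2\rangle\le C\ell^2$. Therefore

$$\langle\rho\rangle\le\langle\rho^{2t}\rangle^{1/2}\langle\rho^{2-2t}\rangle^{1/2}\le C\ell^{1-\delta t/4}e^{Ct^2/a}.$$

Choosing $t=\min\{1,ca\ln\ell\}$ with $c$ small yields $\langle\rho\rangle\le C\ell e^{-c\phi(\ell)}$.

Now move a defect from $b$ to $b'$ along the middle column of the sample. Use at most $C$ unit steps near the ends, and otherwise dyadic steps no longer than a tenth of the distance to the nearer end. Each dyadic length is needed at most $C$ times. Equations (4) and (5) and Lemma 2 give

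$$\langle|\Delta F|\rangle\le C\sum_{2^j\le L}2^je^{-c\phi(2^j)}.$$

Terms with $2^j\ge\sqrt L$ have $\phi(2^j)\ge\phi(L)/4$. The others sum to at most $C\sqrt L\le CLe^{-\phi(L)/2}$. ∎

We will prove Proposition 1 by induction on the length. From now on $L$ is a real number, $I=[x,y]$ has length $L$, and $R=R(g,I)$.

Let $I'$ have length $\ell\le L/4$ and midpoint within distance $L$ of the midpoint of $I$. Given $J_{\ell,L}$, its background is $h=g+J_{\ell,L}$. Since $\kappa_\ell\ge\kappa_L$, we have $R(h,I')\le(\ell/L)R+\xi$. For $Z=J_{\ell,L}(u)/\kappa_\ell$ and any number $N$, Eq. (3) and Cauchy-Schwarz give

$$\langle\cosh\lambda(N+Z)\rangle=e^{\lambda^2\sigma^2/2}\cosh\lambda N,\qquad \langle\xi^4\cosh\lambda(N+Z)\rangle\le Ce^{\lambda^2\sigma^2}\cosh\lambda N. \tag{9}$$

Together with Eq. (2), this shows

$$\langle W(h,I')\rangle\le(L/\ell)^{C\lambda^2}\big(1+8\lambda^2(\ell/L)^4R^4\big)\,{\rm av}_{I'}\cosh(\lambda g/\kappa_L). \tag{10}$$

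### C. Loss of Stiffness on a Weak Background

The central step is that Eq. (8) improves by a fixed factor when the background is weak.

**Proposition 2.** For each $B$ there is $\epsilon=\epsilon(A,T,B)>0$ with the following property. Let $\lambda\le\epsilon$, $L\ge1/\epsilon$ and $M\ge1$, and suppose Eq. (8) holds for all lengths in $[1,L/4]$. If $|g(x)|\le\kappa_L$ and $R\le B$, then the bonds $J_L+g$ satisfy

$$\langle\rho(I)^4\rangle\le(1-\epsilon)ML^{4-\delta}.$$

*Proof.* Suppose not. Then there is a sequence of counterexamples with $\lambda\to0$, $L\to\infty$ and

$$\liminf\frac{\langle\rho(I)^4\rangle}{(\tau L)^4}\ge1,\qquad\tau:=(ML^{-\delta})^{1/4}. \tag{11}$$

All limits below refer to this sequence, along which $a,M,I,g$ may vary. Constants may now depend on $B$. Note that $\ln L=o(\tau L)$. We show that Eq. (11) makes the system stiff with high probability, and that this contradicts Lemma 4.

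*Step 1: straight moves.* Consider a segment of length between $L/4$ and $L$ that lies within distance $L$ of the midpoint of $I$. Cut it into $m$ pieces $I_i$ of length $\ell$, with $m$ large and fixed. Put

$$X={\rm av}_i\,\frac{\rho(I_i)}{\tau\ell},\qquad Y={\rm av}_i\Big(\frac{\rho(I_i)}{\tau\ell}\Big)^2\ge X^2,\qquad W_i=(L/\ell)^\delta W(h,I_i).$$

We have $W_i\ge1$, and $\langle W_i\rangle\to1$ by Eq. (10). Given $h$, Eq. (8) bounds the mean of $Y$ by ${\rm av}_i\sqrt{W_i}$. Together with Lemma 1(b), it bounds the conditional variance by $Cm^{-1}{\rm av}_iW_i$. Hence, uniformly over such segments,

$$\big\langle(X^2-1)_+^2\big\rangle\le C/m+o(1). \tag{12}$$

Apply this to $I$ itself, where $\rho(I)/\tau L\le X$ and $m$ is arbitrary. Comparison with Eq. (11) shows that

$$\rho(I)/\tau L\to1\quad\text{in probability}. \tag{13}$$

*Step 2: separating nearby defects.* Fix a small $\zeta>0$ and choose $k$ with $\zeta L/2<2^k\le\zeta L$. For $1\le j<k$, let $\omega_j$ be the maximum of $\rho$ over the edges of the grid $2^j\mathbb Z^2$ within distance $L$ of the midpoint of $I$. There are at most $C(L/2^j)^2$ such edges, so Eqs. (8) and (10) give

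$$\langle\omega_j^4\rangle\le C(\tau L)^4(2^j/L)^{2-o(1)}.$$

Let $\omega_0$ be twice the largest absolute bond in $D(I)$. Its mean is at most $C\sqrt{\ln L}$. Thus $\Omega=C\sum_{j<k}\omega_j$ satisfies

$$\langle\Omega\rangle\le\big(C\zeta^{1/3}+o(1)\big)\tau L. \tag{14}$$

Let $p$ be a plaquette within distance $2L/3$ of the midpoint, and let $u$ be a unit vector. Let $p_j$ be a point of $2^j\mathbb Z^2$ nearest to $p+10\cdot2^ju$, and write $p^u=p_k$. We can pass from $p$ to $p_1$ in $C$ unit steps, and from $p_j$ to $p_{j+1}$ in $C$ grid steps of length $2^j$ that follow the segment between them. The disks $D$ of these grid steps lie in the half-disk

$$\{z:(z-p)\cdot u>0,\ |z-p|\le30\cdot2^k\}.$$

If this half-disk contains no other defect, Eq. (4) and Lemma 2 bound the cost of a move between $p$ and $p^u$ by $\Omega$. Another defect at $p$ itself is allowed.

*Step 3: stiff squares.* Let $r$ be the largest multiple of 32 not exceeding $10^{-5}L$. Write $Q_r(o)$ for the square of plaquettes $o+[-r,r]^2$.

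An *environment* of $Q=Q_r(o)$ consists of a finite connected weighted graph $G\supset Q$, with no further edges at interior plaquettes of $Q$, and an even set $S$ avoiding that interior. Put $d(p,q)=F_G(S+p+q)-F_G(S)$. For a unit vector $v$, call $Q$ *$v$-stiff* if some environment satisfies

$$d(p,q)>\tau\big(|(p-q)\cdot v|-10^{-3}r\big)\quad\text{for all }p,q\in Q.$$

This is an open condition on the bonds of $Q$ alone.

Take $v=(y-x)/L$ and let $o$ be nearest to the midpoint of $I$. We claim that $Q$ is $v$-stiff with probability tending to 1.

Let $S_0$ attain the maximum defining $\rho(I)$. Assume $F_D(S_0+y)-F_D(S_0+x)=\rho(I)$; the other sign is treated by interchanging $x$ and $y$. Use the environment $(D(I),S_0+x)$, and label $p,q$ so that $(q-p)\cdot v\ge0$. Transform $S_0+x+p+q$ into $S_0+y$ by the moves

$$p\to p^{-v}\to x^{v}\to x,\qquad\text{then}\qquad q\to q^{v}\to y.$$

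The first sequence annihilates the defect at $x$. The three short moves each cost at most $\Omega$ by Step 2.

The two long moves are straight, and we cut each into $m=\lceil\zeta^{-5}\rceil$ pieces. They stay at distance at least $8\cdot2^k$ from the other defects, so Lemma 2 applies. They belong to a deterministic family of at most $C\zeta^{-2}$ segments. By Eq. (12), all of these have $X\le1+\zeta$, except with probability $C\zeta+o(1)$.

Finally, $|p-x|+|y-q|\le L-(q-p)\cdot v+10r^2/L$. Combining these estimates with Eqs. (13) and (14) gives

$$d(p,q)\ge\tau\big[(q-p)\cdot v-10r^2/L-C\zeta^{1/6}L\big]$$

simultaneously for all such $p,q$, with probability at least $1-C\zeta^{1/6}-o(1)$. Since $10r^2/L\le10^{-4}r$ and $\zeta$ is arbitrary, the claim follows.

By Lemma 1(a), the claim also holds for the bonds $J_L$ without the background $g$. Their law is invariant under lattice translations and quarter turns. Thus, under $J_L$, any given square $Q_r(o)$ is both $v$-stiff and $v^\perp$-stiff with probability tending to 1. Call such a square *stiff*.

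*Step 4: stiffness in all directions.* Let $d$ and $d'$ belong to the two environments of a stiff square, and let $p\ne q$ lie in $Q_{r/4}(o)$. Apply Lemma 3 with $H=Q_r(o)$, inserting the pair $p,q$ in the first environment. For large $L$ it gives

$$d(p,q)\ge d(q,z)+d'(p,z)-10^{-3}\tau r$$

with $z=q$ or $z\in\partial Q_r(o)$.

If $z=q$, we obtain a lower bound for $d(p,q)$ in direction $v^\perp$ in addition to the one in direction $v$. Otherwise,

$$|(z-q)\cdot v|+|(z-p)\cdot v^\perp|\ge|z-o|-|p-o|-|q-o|\ge(1-2^{-1/2})r\ge|p-q|/3.$$

In both cases,

$$d(p,q)\ge\tau\big(|p-q|/3-0.003\,r\big)\quad\text{for all }p,q\in Q_{r/4}(o). \tag{15}$$

*Step 5: the odd cylinder.* Fix a large $K$ and an odd $n\in[KL,2KL]$, and take the bonds $J_L^{(n)}$. Consider three cylindrical samples:

- $\mathcal C$, with end rows $0$ and $n+4r$;
- $\mathcal A$, with end rows $0$ and $2r$;
- $\mathcal A'$, with end rows $n+2r$ and $n+4r$.

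Choose at most $CK^2$ centers so that each plaquette of $\mathcal C$ is within $r/16$ of a center in both coordinates. By Step 3 and Lemma 1(c), all the corresponding squares are stiff with probability at least $1-CK^2(e^{-cK^2}+o(1))$. Assume this event.

For any of the three samples, put

$$F^{\min}=\min\{F(\emptyset),F(b+b')\},\qquad U(q)=\min\{F(b+q),F(b'+q)\}.$$

On the end rows, $U=F^{\min}$. For any other plaquette $q$, take a center $o$ within $r/16$ of it and apply Lemma 3 to the sample and the environment in Eq. (15). As $H$ use the part of $Q_{r/4}(o)$ in the sample, without the edges within the end rows. The lemma gives

$$U(q)\ge U(z)+d(q,z)-o(\tau r),$$

with $z$ on $\partial Q_{r/4}(o)$ or in an end row.

In the first case $|q-z|\ge3r/16$, so $U(q)\ge U(z)+0.05\,\tau r$. In the second case $U(q)\ge F^{\min}-0.01\,\tau r$. The first case cannot occur at a minimizer of $U$. The second cannot occur at distance $r$ or more from both end rows. Therefore

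$$U\ge F^{\min}-0.01\,\tau r\ \text{ everywhere},\qquad U\ge F^{\min}+0.04\,\tau r\ \text{ on the middle row}. \tag{16}$$

Suppose that $\mathcal A$ and $\mathcal C$ attain $F^{\min}$ for opposite boundary conditions. Apply Lemma 3 to these two defect sets, with $p=b$ and with $H$ consisting of rows $0$ to $r$. Some $z$ in row $r$ then satisfies

$$F_{\mathcal A}^{\min}+F_{\mathcal C}^{\min}\ge U_{\mathcal A}(z)+U_{\mathcal C}(z)-o(\tau r),$$

which contradicts Eq. (16). Thus $\Delta F_{\mathcal A}$ and $\Delta F_{\mathcal C}$ are nonzero and have the same sign. The same argument, started from the top, applies to $\mathcal A'$ and $\mathcal C$. Hence

$$\langle{\rm sgn}\,\Delta F_{\mathcal A}\ {\rm sgn}\,\Delta F_{\mathcal A'}\rangle\ge1-CK^2\big(e^{-cK^2}+o(1)\big).$$

However, each sign has mean zero by Lemma 4. Lemma 1(c) therefore bounds the left side by $Ce^{-cK^2}$. For large $K$ this is a contradiction. ∎

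### D. Induction over Length Scales

We now prove Proposition 1. The constants are chosen in the order $R_0,B,\epsilon,\lambda,\ell_0,M$. In this subsection $c$ and $C$ do not depend on $\lambda$, $\ell_0$ or $M$.

For $\ell\le\ell_0$, Eq. (4) gives $\langle\rho^4\rangle\le C\ell_0^4(1+R^4+\min_I|g/\kappa_\ell|^4)$. So Eq. (8) holds in this range once $M$ is large in terms of $\lambda$ and $\ell_0$.

Let $L>\ell_0$ and assume Eq. (8) for all lengths in $[1,L/4]$. Put

$$N=g(x)/\kappa_L,\qquad w={\rm av}_I\cosh(\lambda g/\kappa_L).$$

We will join $x$ to $y$ by a path of length $L'$ made of pieces $I_i$ of equal length $\ell$. Lemma 2 and convexity give

$$\rho(I)^4\le L'^4\,{\rm av}_i\big(\rho(I_i)/\ell\big)^4. \tag{17}$$

In each case below $\ln(L/\ell)\le2\lambda^{-6/5}$, so $(L/\ell)^\delta\le1+\lambda^2$ for small $\lambda$. We choose $\ell_0$ so large that always $\ell\ge1/\epsilon$.

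*Case 1: rough background, $R\ge R_0$.* Cut $I$ into four pieces. Equations (8), (10) and (17) give

$$\langle\rho(I)^4\rangle\le ML^{4-\delta}(1+C\lambda^2)(1+\lambda^2R^4/32)\,w.$$

For a large constant $R_0$ and small $\lambda$, the two middle factors have product at most $1+\lambda^2R^4$. This is Eq. (8).

*Case 2: moderate background, $R<R_0$ and $|N|\le\lambda^{-3/5}$.* Here the intermediate wavelengths have a fair chance of cancelling the background. Cut $I$ into $\lceil\exp(\lambda^{-6/5})\rceil$ pieces and put $\Lambda=\ln(L/\ell)$. Let $z$ be the starting point of a piece $I_i$.

Equation (2) gives $c\le\sigma\le C\sqrt\Lambda$ and

$$|g(z)|/\kappa_\ell\le2\sqrt\Lambda\,e^{-a\Lambda/2}\le C\sigma,$$

where we used $1-e^{-a\Lambda}\ge a\Lambda e^{-a\Lambda}$. So the event $|h(z)|\le\kappa_\ell$ has probability at least $c/\sigma\ge c\lambda^{3/5}$.

To control the roughness on this event, write $J_{\ell,L}=\psi\,J_{\ell,L}(z)+J'$, with $\psi=\Sigma_{\ell,L}(\cdot-z)/\Sigma_{\ell,L}(0)$ and $J'$ independent of $J_{\ell,L}(z)$. Within distance $4\ell$ of $z$ we have $|\nabla\psi|\le C/(\ell\sigma^2)$. The first term thus contributes at most $C(1+\sigma)/\sigma^2\le C$ to the roughness. The mean roughness of $J'$ is at most $\langle\xi\rangle$ by Jensen's inequality.

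Consequently there is a constant $B$, independent of $\lambda$, with

$$P\big(|h(z)|\le\kappa_\ell,\ R(h,I_i)\le B\big)\ge c\lambda^{3/5}.$$

Take $\epsilon$ from Proposition 2 for this $B$. On the displayed event we may replace $W$ by $W-\epsilon$ in Eq. (8) for $I_i$. Since $w\le2$, Eqs. (10) and (17) yield

$$\langle\rho(I)^4\rangle\le ML^{4-\delta}\,w\,\big(1+C\lambda^{4/5}-c\epsilon\lambda^{3/5}\big).$$

For small $\lambda$ the bracket is below 1, which proves Eq. (8).

*Case 3: strong background, $R<R_0$ and $|N|>\lambda^{-3/5}$.* Here we take a detour through weaker bonds. Assume $N>0$; for $N<0$ the choice of path below is reversed.

Let $\gamma_\pm$ be the two paths from $x$ to $y$ made of two straight legs that meet at distance $\lambda L$ from the midpoint of $I$, on either side. Cut each leg into $\lceil4/\lambda\rceil$ pieces. Then $c\lambda L\le\ell\le\lambda L/4$ and $L'^2=(1+4\lambda^2)L^2$. Put

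$$Z_u=J_{\ell,L}(u)/\kappa_\ell,\qquad Y={\rm av}_{\gamma_+}Z-{\rm av}_{\gamma_-}Z.$$

We follow $\gamma_+$ if $Y<0$ and $\gamma_-$ otherwise. This choice is independent of $J_\ell$, so Eq. (8) applies conditionally to each piece.

Let a bar denote reflection in the line through $I$. For $u\in\gamma_+$,

$$\langle Z_uY\rangle=\kappa_\ell^{-2}\,{\rm av}_{u'\in\gamma_+}\big[\Sigma_{\ell,L}(u-u')-\Sigma_{\ell,L}(u-\bar u')\big].$$

The integrand is nonnegative. If $u$ is at least $\lambda L/2$ from that line and $|u-u'|\le\ell$, then $|u-\bar u'|\ge3\ell$. The range $1/4\le t\ell^2\le1$ in Eq. (1) then makes the integrand at least $c\kappa_\ell^2$. Such pairs have relative weight at least $c\lambda$, so $\langle Y^2\rangle=2\,{\rm av}_{\gamma_+}\langle Z_uY\rangle\ge c\lambda$.

Define $c_u=|\langle Z_uY\rangle|/\langle Y^2\rangle^{1/2}\le\sigma$ and $\beta_u=2\Phi(\lambda c_u)-1$, where $\Phi$ is the standard normal distribution function. Since ${\rm av}\,c_u=\langle Y^2\rangle^{1/2}/2$ on each path,

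$$0\le\beta_u\le C\lambda\sqrt{\ln(1/\lambda)},\qquad{\rm av}\,\beta_u\ge c\lambda^{3/2}. \tag{18}$$

For $u\in\gamma_\pm$ and any number $s$, a Gaussian shift gives

$$2\big\langle1_{\{\pm Y<0\}}\cosh\lambda(s+Z_u)\big\rangle=e^{\lambda^2\sigma^2/2}\big(\cosh\lambda s-\beta_u\sinh\lambda s\big). \tag{19}$$

We need this for $s=g(u)/\kappa_\ell$, which lies between $0$ and $N_u:=g(u)/\kappa_L\ge\lambda^{-3/5}/2$. The last bracket is convex in $s$ and equals 1 at $s=0$. It is at least 1 at $s=N_u$, because $\beta_u\le c\lambda^{2/5}\le\tanh(\lambda N_u/2)$ for small $\lambda$. It is therefore bounded by its value at $N_u$, which is at most

$$(1-c\lambda^{2/5}\beta_u)\cosh\lambda N_u.$$

Projecting $u$ onto $I$ changes $N_u$ by at most $R_0\lambda$. Hence ${\rm av}\cosh\lambda N_u\le(1+C\lambda^2)w$. Also $\cosh\lambda N_u\asymp w$ on both paths. By Eq. (9), the roughness term of $W$ contributes at most $C\lambda^2w$, whichever path is chosen. Equations (17)–(19) now give

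$$\langle\rho(I)^4\rangle\le ML^{4-\delta}\,w\,\big(1+C\lambda^2\ln(1/\lambda)-c\lambda^{19/10}\big).$$

The bracket is again below 1 for small $\lambda$. This completes the induction, and with it the proof of Proposition 1 and the Theorem. ∎

## IV. Discussion

The fits of Ref. [5] left room for an ordered phase below some $a_{\rm crit}$ of order $0.1$. Equation (6) excludes a phase with positive surface tension for every $a>0$ and at every temperature. In this sense $a_{\rm crit}=0$ exactly. Its proof uses only bonds in the central half of the sample, so it does not depend on how the disorder is generated near the seam.

The two bounds together describe the crossover. For $Ca^{-1/2}\le\ln L\le1/a$,

$$1-\frac{\ln\langle|\Delta F|\rangle}{\ln L}\asymp a\ln L.$$

The DW energy thus falls below a fixed fraction of its ferromagnetic value at $\ln L\asymp a^{-1/2}$. Its growth exponent departs from 1 by a fixed amount at $\ln L\asymp1/a$.

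Neither length follows the law $\exp(b/a^2)$. If that law holds asymptotically for the peak $L^*$, then $L^*$ lies far beyond the range of ferromagnetic DW scaling. The exponent $1.19(4)$ fitted in Ref. [5] for the spin correlation length is closer to the exponent 1 found here. A comparable correction is known for the two-dimensional random-field Ising model, where the zero-temperature correlation length has exponent $4/3$ instead of 2 [14].

Lemma 4 also gives an exact test for simulations. For odd $L$, the distribution of $\Delta F$ is symmetric at every $a$, so the peak in the signed mean $\langle\Delta E\rangle$ can occur only for even $L$.

Some conclusions of Ref. [5] remain unproved. Our bounds do not show that $\theta\le0$ or that $L^*$ is finite, and they say nothing about the magnetization. In particular, the absence of spin-glass order at positive temperature still rests on numerical evidence. Since Proposition 2 is proved by contradiction, we also obtain no numerical values for the constants.
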